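\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\SSS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}

\title{Knots with arithmetic branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The figure-eight is the only knot in the 3-sphere with arithmetic complement. We show that this scarcity disappears when the cusp is replaced by a cone singularity: infinitely many hyperbolic knots have an arithmetic five-fold cyclic branched cover. The covers we construct lie in a single commensurability class, and the number of knots obtained grows exponentially with the volume of the cover. The construction is explicit and requires no computer calculation.
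\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Arithmetic links in the 3-sphere are plentiful: by a theorem of Baker \cite{Baker}, every link is a sublink of one. Arithmetic knots are not. Reid \cite{Reid} proved that the figure-eight is the only knot with arithmetic complement, and Baker and Reid \cite{BakerReid} conjecture that no new complement appears if $\SSS^3$ is replaced by an integral homology sphere.

A knot $K$ also determines closed spaces. For $m\geq 2$, let $\cO(K,m)$ be the orbifold with underlying space $\SSS^3$ and cone angle $2\pi/m$ along $K$. It is covered by the $m$-fold cyclic branched cover of $K$, so one of these is arithmetic exactly when the other is. Hilden, Lozano, and Montesinos studied how rarely this happens. Building on work of Helling, Kim, and Mennicke \cite{HKM}, they found the finitely many arithmetic orbifolds on the figure-eight knot \cite{HLM1}, and then turned to other two-bridge knots \cite{HLM2}. Only finitely many arithmetic Kleinian groups are generated by two elliptic elements \cite{MaclachlanMartin}, so two-bridge knots supply only finitely many examples in all. In the other direction, every closed orientable 3-manifold underlies a cover of a single arithmetic orbifold \cite{HLMW}, but that construction does not produce a connected singular set.

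This leaves the closed counterpart of Reid's theorem: do only finitely many knots have an arithmetic cyclic branched cover? We have not seen the question stated in this form in print, and we know of no earlier infinite family. The answer is no, even when the degree and the commensurability class are fixed.

\begin{theorem}\label{Thm:Main}
There are a compact arithmetic hyperbolic 3-orbifold $Q$ and a constant $c>0$ with the following property. For every $n\geq1$, there are at least $c\,2^n/n^2$ inequivalent hyperbolic knots $K\subset\SSS^3$ such that $\cO(K,5)$ covers $Q$ with degree $120(8n+4)$.

In particular, infinitely many knots have an arithmetic five-fold cyclic branched cover.
\end{theorem}

Our argument is specific to degree five. It does not decide the conjecture of Baker and Reid, nor whether there are infinitely many arithmetic integral homology spheres.

The proof combines some new face pairings of a right-angled polyhedron with several known devices. Face pairings with cyclic symmetry are used to build branched covers in \cite{HKM} and, with totally geodesic boundary, by Paoluzzi and Zimmermann \cite{PZ}. Chesebro and DeBlois \cite{CD} build links by stacking tangles along totally geodesic spheres. Inserting a piece followed by its reverse, so that the volume grows while the topology stays under control, is a technique of Brock and Dunfield \cite{BD} and of Kent and Purcell \cite{KP}. The passage from a link to a knot by branching over an unknotted component is the construction used by Nakanishi \cite{Nakanishi} and Sakuma \cite{Sakuma}.

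\subsection{Organization and proof outline}

In Section~\ref{Sec:Cell} we describe the orbifold $Q$ and a cell, one fifth of a right-angled truncated icosahedron, from which covers of $Q$ can be assembled. In Section~\ref{Sec:Tangles} we use two cells to make a cap and four cells to make a block. These are tangles with totally geodesic boundary, and their boundaries match. Their strands are colored red and blue, and the complement of the red strands has cyclic fundamental group. In Section~\ref{Sec:Links} we put any number of doubled blocks between two caps. The result is a two-component link in $\SSS^3$ whose red component is unknotted and whose linking number is prime to five. In Section~\ref{Sec:Knots} we take the five-fold cover branched over the red component. The blue component lifts to the required knot, and a count of these knots proves Theorem~\ref{Thm:Main}.

\section{An arithmetic cell}\label{Sec:Cell}

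Let $Q\subset\HH^3$ be the compact Coxeter prism with faces $e_0,\dots,e_4$ in which
\[
\angle(e_0,e_1)=\pi/3,\qquad \angle(e_1,e_2)=\pi/5,\qquad \angle(e_2,e_3)=\pi/4,
\]
the faces $e_0$ and $e_4$ are disjoint, and all other angles are right. Let $W$ be its reflection group. We also write $Q$ for the orbifold $\HH^3/W$.

The following fact is known: the double of $Q$ along $e_3$ is the prism with parameters $(5,5,2)$ in the list of Bogachev and Yorov \cite{BY}. We include the short verification.

\begin{lemma}\label{Lem:Arithmetic}
The group $W$ is arithmetic.
\end{lemma}

\begin{proof}
Let $G$ be the Gram matrix of $Q$. By Vinberg's criterion \cite{Vinberg}, it suffices to check three things: the entries of $G$ generate a totally real number field; the cyclic products of $2G$ are algebraic integers; and each conjugate of $G$ under an embedding that is nontrivial on the cyclic products is positive semidefinite.

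Put $\varphi=(1+\sqrt5)/2$. The equation $\det G=0$ shows that the distance $d$ from $e_0$ to $e_4$ satisfies $4\cosh^2d=5+\sqrt5$. This number is totally positive, which gives the first condition. The Coxeter diagram is a tree, so the cyclic products are generated by the integers $\varphi^2$ and $5+\sqrt5$ of $\QQ(\sqrt5)$ together with rational integers. Finally, the leading principal minors of $G$ are
\[
1,\quad 3/4,\quad (3-\varphi^2)/4,\quad -\sqrt5/8,\quad 0.
\]
The first four are positive after $\sqrt5$ is replaced by $-\sqrt5$, which gives the third condition.
\end{proof}

The reflections in $e_0,e_1,e_2$ generate the symmetry group of the icosahedron. The $120$ images of $Q$ under this group form a right-angled polyhedron $P$, a truncated icosahedron. It has a pentagon for each vertex of the icosahedron and a hexagon for each face. We name the faces of $P$ accordingly. By an \emph{edge} we mean an edge of the icosahedron, that is, an edge of $P$ between two hexagons.

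Label the vertices of the icosahedron $N,u_i,v_i,S$, with $i\in\ZZ/5$, so that its coherently oriented faces are
\begin{equation}\label{Eq:Faces}
\begin{aligned}
T_i&=(N,u_i,u_{i+1}), & U_i&=(u_i,v_i,u_{i+1}),\\
V_i&=(u_{i+1},v_i,v_{i+1}), & B_i&=(S,v_{i+1},v_i).
\end{aligned}
\end{equation}
A \emph{cell} is a copy of the quotient of $P$ by the rotation $i\mapsto i+1$. It is a ball with one singular arc of order five, its \emph{axis}. It has four hexagons, represented by $T_0,U_0,V_0,B_0$. It has six edges, which we direct as follows:
\[
n=Nu_0,\quad a=u_0u_1,\quad c=u_0v_0,\quad d=v_0u_1,\quad b=v_0v_1,\quad s=Sv_0.
\]
The remaining faces of the cell are two pentagons $u$ and $v$, and two monogons $N$ and $S$ centered at the ends of the axis.

We number the sides of the pentagons at $u_0$ and $v_0$ by the adjacent hexagons:
\begin{equation}\label{Eq:Sides}
\begin{array}{c|ccccc}
 &1&2&3&4&5\\ \hline
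u& T_0&U_0&V_{-1}&U_{-1}&T_{-1}\\
v& B_0&V_0&U_0&V_{-1}&B_{-1}
\end{array}
\end{equation}
Both numberings are cyclic. Seen from outside the cell, they run in opposite senses, say clockwise on $u$ and counterclockwise on $v$.

A bijection between the vertices of two triangles in \eqref{Eq:Faces} determines an isometry between the corresponding hexagons. Glue the hexagons of finitely many cells in pairs by such isometries. We call the result a \emph{piece} if every class of identified edges has exactly four members and no edge is identified with its own reverse.

\begin{lemma}\label{Lem:Cover}
A piece is a hyperbolic orbifold with totally geodesic boundary, and its singular set is the union of the axes. The boundary is tiled by the pentagons and monogons, with four corners at each vertex. If a closed connected orbifold is obtained from pieces by tiling-preserving isometries of their boundaries, then it covers $Q$, with degree $24$ times the number of cells.
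\end{lemma}

\begin{proof}
Four right-angled wedges surround each edge, and the return map is trivial. The pentagons and monogons are orthogonal to the hexagons. This gives the first two statements. Each cell is tiled by $24$ copies of $Q$, and all gluing maps respect the induced subdivisions of the faces. So two copies of $Q$ that share a face are mirror images in that face. Mapping each copy to $Q$ defines the covering.
\end{proof}

\section{Geometric tangles}\label{Sec:Tangles}

We first describe the surfaces along which the tangles will be glued.

Take four oriented pentagons $p_1,\dots,p_4$, each with sides labeled $\ell,m,e,x,f$ in cyclic order. The labels are to run in the same sense on $p_1$ and $p_2$, and in the same sense on $p_3$ and $p_4$. Make the following identifications, compatibly with the orientations.
\begin{itemize}
\item In each of the pairs $\{p_1,p_2\}$ and $\{p_3,p_4\}$, glue $m$ to $m$, and glue the side $e$ of each pentagon to the side $f$ of the other.
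\item Glue the sides $x$ of $p_2$ and $p_3$ together, and likewise those of $p_4$ and $p_1$.
\item Attach a monogon to the side $\ell$ of $p_i$, and call its center $z_i$.
\end{itemize}
The result has six vertices, twelve sides, and eight faces, so it is a sphere. Call it $F^+$ if the labels run in the same sense on both pairs, and $F^-$ otherwise. Color $z_2$ and $z_4$ red, and $z_1$ and $z_3$ blue.

The tiling determines the labels: $\ell$ borders a monogon, $x$ borders the pentagon that shares only one side with the given one, and $m$ is the neighbor of $\ell$ that is not a neighbor of $x$. Hence $F^+$ and $F^-$ are not isomorphic as tiled surfaces. Exchanging $p_1$ with $p_3$ and $p_2$ with $p_4$, and keeping the labels, defines an isometry
\[
\kappa\colon F^-\to F^-.
\]
It preserves both the tiling and the colors.

\begin{proposition}\label{Prop:Tangles}
There are orientable pieces $\cA$, $\cB^+$, and $\cB^-$, with axes colored red or blue, having the following properties.
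\begin{enumerate}
\item The \emph{cap} $\cA$ has two cells and boundary $F^-$. Its red axis joins $z_2$ to $z_4$, and its blue axis joins $z_1$ to $z_3$.
\item The \emph{block} $\cB^\pm$ has four cells, an upper boundary $F^-$, and a lower boundary isomorphic to $F^\pm$. Each axis joins the two boundary components, and the red axes are those ending at $z_2$ and $z_4$ in the upper boundary.
\item In the underlying space of each of these pieces, the complement of the red axes has infinite cyclic fundamental group, generated by a meridian of any red axis.
\end{enumerate}
\end{proposition}

All three pieces use the following operation. Given cells $C$ and $C'$, an \emph{upper joint} from $C$ to $C'$ glues $U_0$ to $U_0'$ by the identity on labels, and glues $T_0$ to $T_0'$ by one of the maps
\[
\tau_+\colon(N,u_0,u_1)\mapsto(u_0',u_1',N'),\qquad
\tau_-\colon(N,u_0,u_1)\mapsto(u_1',N',u_0').
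\]
A \emph{lower joint} is defined in the same way, with $S,v,B,V$ in place of $N,u,T,U$.

To build $\cA$, take a red cell $C$ and a blue cell $C'$. Make an upper joint from $C$ to $C'$ with $\tau_-$, and glue the other faces by
\begin{align*}
V_0\to B_0'&\colon\ (u_1,v_0,v_1)\mapsto(v_1',v_0',S'),\\
B_0\to V_0'&\colon\ (S,v_1,v_0)\mapsto(v_0',v_1',u_1').
\end{align*}

To build a block, take red cells $C_1,C_3$ and blue cells $C_2,C_4$. Make upper joints from $C_1$ to $C_2$ with $\tau_-$, and from $C_3$ to $C_4$ with $\tau_+$. Make lower joints from $C_2$ to $C_3$ and from $C_4$ to $C_1$, with signs to be chosen below.

Every gluing joins a red cell to a blue one and respects the cyclic orders in \eqref{Eq:Faces}. So reversing the orientation of the blue cells orients the whole space.

\begin{lemma}\label{Lem:Boundary}
These spaces are pieces. For suitable signs in the lower joints, they satisfy \textup{(1)} and \textup{(2)} of Proposition~\ref{Prop:Tangles}.
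\end{lemma}

\begin{proof}
An upper joint produces the edge cycle
\[
a=-n'=n=a'=a\quad\text{for }\tau_+,\qquad
a=n'=-n=a'=a\quad\text{for }\tau_-.
\]
A lower joint produces the same cycle with $b,s$ in place of $a,n$. The other two cycles in $\cA$ are
\[
c=-s'=b=c'=c,\qquad d=b'=s=d'=d.
\]
In a block, the four copies of $c$ form one cycle and the four copies of $d$ another. All cycles have length four and preserve direction, so we have pieces.

Write $u{:}j$ for side $j$ of $u$, as in \eqref{Eq:Sides}. Each gluing of hexagons identifies three pairs of sides in the boundary. For $\cA$ these are
\[
\begin{array}{c|lll}
U_0\to U_0' & u{:}2\sim u'{:}2 & u{:}4\sim u'{:}4 & v{:}3\sim v'{:}3\\
T_0\to T_0' & u{:}1\sim N' & u{:}5\sim u'{:}1 & N\sim u'{:}5\\
V_0\to B_0' & v{:}4\sim S' & v{:}2\sim v'{:}1 & u{:}3\sim v'{:}5\\
B_0\to V_0' & S\sim v'{:}2 & v{:}5\sim v'{:}4 & v{:}1\sim u'{:}3.
\end{array}
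\]
They are the identifications defining $F^\pm$, under the labeling
\begin{equation}\label{Eq:Labels}
\begin{array}{c|ccccc|c}
 &\ell&m&e&x&f&z_i\\ \hline
p_1=u &1&5&4&3&2&N'\\
p_2=u'&5&1&2&3&4&N\\
p_3=v &4&3&2&1&5&S'\\
p_4=v'&2&3&4&5&1&S.
\end{array}
\end{equation}
The numbering runs clockwise on $u$ and $v'$, and counterclockwise on $u'$ and $v$. Thus the labels run counterclockwise on $p_1,p_2$ and clockwise on $p_3,p_4$. So $\partial\cA=F^-$, and the last column gives the ends of the axes.

In a block, use superscripts to indicate the cell. The upper boundary consists of the faces $u^i$ and $N^i$. The joint from $C_1$ to $C_2$ gives the first two rows of \eqref{Eq:Labels}, with $p_1=u^1$ and $p_2=u^2$. The joint from $C_3$ to $C_4$ uses $\tau_+$, and gives
\[
\begin{array}{c|ccccc|c}
 &\ell&m&e&x&f&z_i\\ \hline
p_3=u^3&5&1&2&3&4&N^4\\
p_4=u^4&1&5&4&3&2&N^3.
\end{array}
\]
These labels run clockwise. The lower joints glue $u^2{:}3$ to $u^3{:}3$ and $u^4{:}3$ to $u^1{:}3$. So the upper boundary is $F^-$, with $z_2=N^1$ and $z_4=N^3$.

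The same reasoning applies to the lower boundary, which consists of the faces $v^i$ and $S^i$. Changing the sign of one lower joint reverses the sense of the labels on its pair of pentagons. Hence one choice of signs gives $F^+$ and another gives $F^-$. These choices define $\cB^+$ and $\cB^-$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Tangles}]
It remains to prove (3). Remove the red axes and regard the blue axes as ordinary points. A red cell becomes a solid torus up to homotopy, and a blue cell is a ball. The dual decomposition shows that the resulting space is homotopy equivalent to a 2-complex. It has a vertex for each cell, a loop $\mu$ for each red cell, an arc for each pair of glued hexagons, and a disk for each edge cycle.

We direct $\mu$ so that passing from a face of index $i$ to one of index $j$ inside the red cell contributes $\mu^{j-i}$. Passing through a blue cell contributes nothing. Write $g_T,g_U,g_V,g_B$ for the arcs leaving a red cell through $T_0,U_0,V_0,B_0$.

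Consider an upper joint from a red cell to a blue one. The disk of its edge cycle leaves the red cell through $T_0$ at the edge $a$, goes around $n'$, and returns through $T_0$. It then goes around $n$ to $T_{\pm1}$, leaves through that face, goes around $a'$, and returns through $U_0$. For $\tau_\pm$ this gives
\begin{equation}\label{Eq:Joint}
g_T\,g_T^{-1}\,\mu^{\pm1}\,g_T\,g_U^{-1}=1,
\qquad\text{that is,}\qquad g_T=\mu^{\mp1}g_U.
\end{equation}
Reversing the order of the two cells only changes the sign of the joint. Lower joints express $g_B$ in terms of $\mu$ and $g_V$ in the same way.

In $\cA$, collapse $g_U$. The cycles through $c$ and through $d$ give, respectively,
\[
g_V\,g_V^{-1}\,g_B\,g_U^{-1}\,\mu^{-1}=1,\qquad
g_V\,g_B^{-1}\,\mu\,g_B\,g_U^{-1}=1.
\]
Together with \eqref{Eq:Joint}, these relations are equivalent to
\begin{equation}\label{Eq:Values}
g_U=1,\qquad g_T=g_B=\mu,\qquad g_V=\mu^{-1}.
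\end{equation}
So the group is infinite cyclic, generated by $\mu$.

In a block, the relations of the four joints eliminate the four arcs through $T$ and $B$ faces. The four arcs through $U$ and $V$ faces form a circuit; collapse three of them and call the last one $g$. The edge $d$ lies between $U_0$ and $V_0$, so its cycle gives $g=1$. The edge $c$ lies between $V_0$ and $U_1$, so its cycle then gives $\mu_1\mu_3=1$, where $\mu_i$ is the meridian of $C_i$. Again the group is infinite cyclic, generated by either meridian.
\end{proof}

\section{Links in the 3-sphere}\label{Sec:Links}

Let $\cD^\pm$ be the double of $\cB^\pm$ along its lower boundary. The folding map $\cD^\pm\to\cB^\pm$ identifies both boundary components of $\cD^\pm$ with $F^-$. For each $i$, a singular arc of $\cD^\pm$ joins the two copies of $z_i$.

Given $n\geq1$ and $\epsilon=(\epsilon_1,\dots,\epsilon_n)\in\{+,-\}^n$, set
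\[
\cO_\epsilon=\cA\cup\cD^{\epsilon_1}\cup\dots\cup\cD^{\epsilon_n}\cup_\kappa\cA.
\]
The last gluing is by $\kappa$, and all the others are by the identity of $F^-$. This orbifold has $8n+4$ cells. By Lemma~\ref{Lem:Cover} it is hyperbolic and covers $Q$ with degree $24(8n+4)$. Its singular set consists of one red circle $R$ and one blue circle $L$, both of order five.

\begin{proposition}\label{Prop:Link}
The underlying space of $\cO_\epsilon$ is $\SSS^3$. The circle $R$ is unknotted, and its linking number with $L$ is prime to five.
\end{proposition}

\begin{proof}
Cut the complement of $R$ along the spheres between consecutive caps and blocks. Each sphere contributes an annulus whose core is a meridian of $R$. By Proposition~\ref{Prop:Tangles}(3), each annulus includes into the adjacent pieces by an isomorphism on fundamental groups. By van Kampen's theorem, the complement of $R$ has infinite cyclic fundamental group, generated by a meridian. The underlying closed 3-manifold is therefore simply connected, so it is $\SSS^3$ by Perelman's solution of the Poincar\'e conjecture \cite{MorganTian}. A knot with infinite cyclic group is trivial \cite{Papa}, so $R$ is unknotted.

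To find the linking number, consider two arcs in $F^-$ from $z_1$ to $z_3$:
\begin{itemize}
\item $\gamma$ passes through $p_1,p_4,p_3$, crossing sides labeled $\ell,x,m,\ell$;
\item $\gamma'$ passes through $p_1,p_2,p_3$, crossing sides labeled $\ell,m,x,\ell$.
\end{itemize}
Both avoid the red points, and $\kappa$ takes $\gamma$ to the reverse of $\gamma'$.

Close up each of these arcs in $\cA$ with the blue axis. By \eqref{Eq:Labels}, the arc $\gamma$ enters $u$ through side $1$ and leaves through side $3$. It then enters $v$ through side $3$ and leaves through side $4$. The arc $\gamma'$ enters $u$ through side $1$ and leaves through side $5$. It then enters $v$ through side $1$ and leaves through side $4$. Using \eqref{Eq:Sides} and \eqref{Eq:Values}, we find that the two loops represent
\begin{equation}\label{Eq:Arcs}
\begin{aligned}
g_T^{-1}\,(\mu^{-1}g_V)\,g_U^{-1}\,(\mu^{-1}g_V)&=\mu^{-5},\\
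g_T^{-1}\,(\mu^{-1}g_T)\,g_B^{-1}\,(\mu^{-1}g_V)&=\mu^{-4}.
\end{aligned}
\end{equation}

Now place a copy of $\gamma$ on each boundary sphere of each $\cD^{\epsilon_j}$. This writes the class of $L$ in $H_1(\SSS^3-R)\cong\ZZ$ as a sum of loops, one in each cap and one in each $\cD^{\epsilon_j}$.

The loop in $\cD^{\epsilon_j}$ consists of the two blue arcs and two copies of $\gamma$. The folding map sends each blue arc to a path followed by its reverse, and sends the two copies of $\gamma$ to the same arc with opposite directions. So the image of the loop is null-homotopic in the complement of the red axes. The folding map takes a meridian to a meridian, and hence induces an isomorphism between the infinite cyclic groups of these complements. Thus the loop contributes zero.

The first cap contributes $\pm5$, by the first line of \eqref{Eq:Arcs}. In the last cap, $\gamma$ is identified with the reverse of $\gamma'$, so that cap contributes $\pm4$. The linking number is $\pm5\pm4$, which is prime to five.
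\end{proof}

\section{Arithmetic knots}\label{Sec:Knots}

We will obtain one knot from each $\cO_\epsilon$. To count the knots, we need to know that few of these orbifolds are isometric.

\begin{lemma}\label{Lem:Count}
There is a constant $C$, independent of $n$, such that for each $\epsilon\in\{+,-\}^n$ at most $Cn$ sequences $\epsilon'\in\{+,-\}^n$ have $\cO_{\epsilon'}$ isometric to $\cO_\epsilon$.
\end{lemma}

\begin{proof}
The pentagons and monogons of $\cO_\epsilon$ form a linearly ordered family of spheres, and every second sphere is one of $F^{\epsilon_1},\dots,F^{\epsilon_n}$. Since $F^+$ and $F^-$ are not isomorphic, the decomposition into cells determines $\epsilon$ up to reversal. It therefore suffices to bound the number of decompositions of $\cO_\epsilon$ obtained by pulling back that of some $\cO_{\epsilon'}$ by an isometry.

Write $\cO_\epsilon=\HH^3/\Gamma$, where $\Gamma<W$ has index $24(8n+4)$. Each decomposition lifts to a $\Gamma$-invariant tiling of $\HH^3$ by copies of $P$. Choose two tiles that meet along a lift of the face $U_0$ of a cap. Their axes lie in distinct lifts of the singular set. Since that set is a compact embedded link, these two geodesics are a positive distance $\delta$ apart. Their position relative to the tiling is the same for every decomposition, so $\delta$ is a universal constant.

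Only finitely many isometries preserve this pair of geodesics. Hence the pair determines the tiling up to a bounded number of choices. Both geodesics are axes of rotations of order five in $\Gamma$, and so in $W$. As $W$ is discrete and cocompact, it has finitely many orbits of pairs of such axes at distance $\delta$. Each of these splits into at most $24(8n+4)$ orbits under $\Gamma$. So the number of decompositions is bounded by a constant times $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Fix $n$ and $\epsilon\in\{+,-\}^n$. By Proposition~\ref{Prop:Link}, the five-fold cyclic cover of the underlying space of $\cO_\epsilon$ branched over $R$ is $\SSS^3$. The linking number of $L$ with $R$ is prime to five, so the preimage of $L$ is connected. Call this knot $K_\epsilon$.

The cover removes the cone singularity along $R$ and is unbranched along $L$. It is therefore a regular orbifold covering
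\[
\cO(K_\epsilon,5)\longrightarrow\cO_\epsilon
\]
of degree five. Thus $\cO(K_\epsilon,5)$ covers $Q$ with degree $120(8n+4)$. By Lemma~\ref{Lem:Arithmetic} it is arithmetic, and so is the five-fold cyclic branched cover of $K_\epsilon$.

In that branched cover, the branch set is a simple closed geodesic, and the complement of such a geodesic is hyperbolic \cite{Kojima}. This complement finitely covers $\SSS^3-K_\epsilon$, so $K_\epsilon$ is a hyperbolic knot.

Finally we count. By Mostow rigidity, the knot $K_\epsilon$ determines $\cO(K_\epsilon,5)$ up to isometry. The volumes of hyperbolic 3-orbifolds have a positive lower bound \cite{KM}, so the isometry group of $\cO(K_\epsilon,5)$ has order at most $C'n$ for a universal constant $C'$. Since $\cO_\epsilon$ is a quotient by a subgroup of order five, a given knot arises from at most $C'n$ isometry classes of orbifolds $\cO_\epsilon$. By Lemma~\ref{Lem:Count}, it arises from at most $CC'n^2$ of the $2^n$ sequences $\epsilon$. The theorem follows with $c=1/(CC')$.
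\end{proof}

\end{document}
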